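\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\G}{{\rm G}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\zero}{{\mathbf 0}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calE}{{\mathcal E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Betti numbers of Nakajima quiver varieties via eigenvalues in a disc}
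\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short topological proof is given of Hausel's generating function for the
Poincar\'e polynomials of Nakajima quiver varieties, for every quiver and every
framing. The quiver variety is replaced by the space of framed representations
carrying an endomorphism with spectrum in a closed half-plane. Adding one point
turns the half-plane into a disc, and the formula comes from computing the
cohomology of the enlarged space in two ways. Point counts, mixed Hodge
structures and stability conditions are not used, and the coefficients may be
any field.
\end{abstract}

We work over $\C$ with the classical topology, and cohomology has coefficients
in an arbitrary field $\F$. Suppose that a reductive group $\G$ acts linearly on
$\V$, and write $\varrho$ for the action of its Lie algebra $\g$. The moment map
$\mu:\V\times\V^*\to\g^*$ is defined by
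$$\langle\mu(x,y),X\rangle=\langle\varrho(X)x,y\rangle .$$
Fix $\xi\in(\g^*)^\G$. Our goal is Theorem~\ref{main} below, which is Hausel's
formula \cite[Theorem 5]{hausel} for the Betti numbers of
$\mu^{-1}(\xi)/\!/\G$ when $\V$ is a space of framed quiver representations.
The first step works for any $\V$. Put $d=2\dim\V-2\dim\g$ and
$$Z=\{(x,X)\in\V\times\g \mid \varrho(X)x=0\},\qquad
Z^+=\{(x,X)\in Z\mid \re\langle\xi,X\rangle\geq0\}.$$
The following is a topological counterpart of the character sum in
\cite[Proposition 1]{hausel}.

\begin{proposition}\label{transform}
For every $k$ we have $H_c^k[Z^+/\G]\cong H_c^{k+d}[\mu^{-1}(\xi)/\G]$.
\end{proposition}

The brackets denote equivariant cohomology with compact supports, which we
recall before the proof (cf.\ \cite{bernstein-lunts,edidin-graham}). Let $Y$ be
an invariant locally closed subset of a representation of a linear algebraic
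group $K$. Choose an invariant Zariski open subset $U$ of another
representation, such that $U\to U/K$ is a principal bundle and the codimension
of the complement of $U$ is large, given $k$ and $Y$. Then\footnote{The usual
proof that the choice of $U$ is immaterial does not need $Y$ to be algebraic.
For a second choice $U'$, the space $(U\times U')\times_KY$ is obtained from a
complex vector bundle over either $U\times_KY$ or $U'\times_KY$ by deleting a
closed set whose dimension is too small to affect the degree in question.}
$$H^k_c[Y/K]:=H_c^{k+2\dim U}(U\times_KY).$$
These groups form a graded $H^*(BK)$-module. We use three standard facts, all
compatible with the module structures.
\begin{itemize}
\item[(a)] An invariant open subset and its closed complement give a long exact
sequence.
\item[(b)] The K\"unneth formula holds for $[(Y\times Y')/(K\times K')]$.
Multiplying $Y$ by a representation $L$ of $K$ raises degrees by $2\dim L$. For
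an algebraic subgroup $C\subset K$ we have $H_c^*[(K\times_CY)/K]=H_c^*[Y/C]$.
\item[(c)] If $Y\to Y/K$ is a principal bundle, then $H^*_c[Y/K]=H_c^*(Y/K)$.
By Poincar\'e duality on $U/K$, the group $H_c^k[{\rm pt}/K]$ is dual to
$H^{-k-2\dim K}(BK)$.
\end{itemize}
Our main tool is that a half-open interval has no compactly supported
cohomology. We use it in this form.
\begin{itemize}
\item[(d)] Suppose that $Y$ has a continuous map to a Euclidean space, not
necessarily equivariant, each of whose non-empty fibres is homeomorphic to some
$\R^r\times[0,1)$. Then $H_c^*[Y/K]=0$.
\end{itemize}
Indeed, the Leray spectral sequence with compact supports for this map gives
$H_c^*(Y)=0$, and the one for $U\times_KY\to U/K$ then gives (d).

\begin{proof}[Proof of Proposition~\ref{transform}]
The set
$$\Gamma=\{(x,y,X)\in\V\times\V^*\times\g\mid
\re\langle\xi,X\rangle\geq\re\langle\varrho(X)x,y\rangle\}$$
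contains $\mu^{-1}(\xi)\times\g$ and $Z^+\times\V^*$ as closed subsets. On the
complement of the first we have $\mu(x,y)\neq\xi$, so the projection to $(x,y)$
has closed half-spaces of $\g$ as fibres. On the complement of the second we
have $\varrho(X)x\neq0$, so the projection to $(x,X)$ has closed half-spaces of
$\V^*$ as fibres. By (a), (b) and (d),
$$H_c^{j-2\dim\g}[\mu^{-1}(\xi)/\G]\cong H_c^j[\Gamma/\G]\cong
H_c^{j-2\dim\V}[Z^+/\G]$$
for all $j$.
\end{proof}

A graded vector space $\calH$ is called \emph{even} if it vanishes in odd
degrees, and we write $p(\calH)=\sum_k\dim(\calH^k)\,t^{-k}$. A
\emph{stratification} is a finite partition into invariant subsets which can be
ordered so that every initial union is open. If all the strata have even
cohomology, the sequences in (a) break into short exact ones. The cohomology of
the whole space is then an iterated extension of the cohomologies of the strata.
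In particular it is even, and $p$ is additive.

\section{Affine quiver varieties}

Fix a finite quiver with vertex set $\calV$ and arrow set $\calE$; loops and
multiple arrows are allowed. Given $\vv,\w\in\N^\calV$, take graded vector
spaces $V=\bigoplus V_i$ and $W=\bigoplus W_i$ of these dimensions. The group
$\G_\vv=\prod\GL(V_i)$ acts by change of basis on
$$\V_{\vv,\w}=\bigoplus_{(i,j)\in\calE}\Hom(V_i,V_j)\oplus
\bigoplus_{i\in\calV}\Hom(V_i,W_i).$$
We regard $X\in\g_\vv$ as an endomorphism of $V$ and take
$\langle\xi,X\rangle=\tr X$. Nakajima's affine quiver variety \cite{nakajima}
is $\calM(\vv,\w)=\mu^{-1}(\xi)/\!/\G_\vv$. Its Poincar\'e polynomial is
$P_t(\calM(\vv,\w))=\sum_k\dim H^k(\calM(\vv,\w))\,t^k$, and the number $d$
becomes
$$d(\vv,\w)=2\sum_{(i,j)\in\calE}\vv_i\vv_j+2\sum_{i\in\calV}\vv_i(\w_i-\vv_i).$$

Write $x=(A_e,J)$, where $A_e\in\End V$ for $e\in\calE$ and $J:V\to W$. Using
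the trace pairing, write $y=(B_e,I)$ with the maps going the opposite way. Then
$\mu(x,y)=\xi$ reads
\begin{equation}\label{moment}
\sum_{e\in\calE}[A_e,B_e]-IJ={\rm Id}_V .
\end{equation}
If $g\in\G_\vv$ fixes a solution, then $\im(g-1)$ is preserved by all $A_e$ and
$B_e$ and is killed by $J$. The trace of (\ref{moment}) on this subspace shows
that its dimension is zero. So the action on $\mu^{-1}(\xi)$ is
free.\footnote{This trace argument is standard; it appears for instance in
\cite{hausel-kac}.} The annihilator of the image of the differential of $\mu$ is
the Lie algebra of the stabilizer, so $\xi$ is a regular value. When a reductive
group acts freely on a smooth affine variety, the quotient is smooth and the
quotient map is a principal bundle \cite{luna}. Thus $\calM(\vv,\w)$ is either
empty or smooth of pure dimension $d(\vv,\w)$, and
$H^*_c[\mu^{-1}(\xi)/\G_\vv]=H_c^*(\calM(\vv,\w))$.

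The space $Z=Z_{\vv,\w}$ is given by the equations
\begin{equation}\label{Z}
XA_e=A_eX\quad(e\in\calE),\qquad JX=0 .
\end{equation}
They show that
\begin{equation}\label{poly}
(x,X)\in Z\ \Longrightarrow\ (x,f(X))\in Z
\quad\text{for every polynomial $f$ with $f(0)=0$.}
\end{equation}
For $S\subset\C$ let $Z_{\vv,\w}(S)$, or simply $Z(S)$, be the part of $Z$ where
all the eigenvalues of $X$ lie in $S$. We shall use the half-plane and the disc
$$\Pi=\{z\mid\re z\geq0\},\qquad D=\{z\mid |z-\tfrac12|\leq\tfrac12\}.$$
From now on $\w$ is fixed, and we put
$$\calH_\vv=H_c^*[Z_{\vv,\w}(D\setminus\{1\})/\G_\vv].$$

\begin{proposition}\label{halfplane}
We have $\calH_\vv^k\cong H_c^{k+d(\vv,\w)}(\calM(\vv,\w))$. In particular
$\calH_\vv$ is finite dimensional and
$p(\calH_\vv)=t^{-d(\vv,\w)}P_t(\calM(\vv,\w))$.
\end{proposition}

\begin{proof}
The set $Z(\Pi)$ is closed in $Z^+$. Stratify its complement by the number
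$m\geq1$ of eigenvalues of $X$ with negative real part, counted with
multiplicity. Let $P_X$ be the spectral projector belonging to these
eigenvalues. It is a polynomial in $X$ without constant term, and the contour
integral formula shows that it is continuous on each stratum. By (\ref{poly}),
$$(x,X)\mapsto\Big(x,\ X-\frac{\re\tr X}{m}\,P_X\Big)$$
is a continuous map of the stratum to itself. It moves the $m$ eigenvalues to
the left until the trace has real part zero, and it does not change the
projector. The fibre over a point $(x,X_0)$ of the image is
$$\{(x,X_0+sP_{X_0})\mid 0\leq s<s_0\},$$
where $-s_0$ is the largest negative real part of an eigenvalue of $X_0$. By
(d) every stratum has zero cohomology, so
$H_c^*[Z^+/\G_\vv]\cong H_c^*[Z(\Pi)/\G_\vv]$.

The M\"obius transformation $z\mapsto z/(1+z)$ maps $\Pi$ bijectively onto
$D\setminus\{1\}$. The inverse of a matrix is a polynomial in that matrix, so
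by (\ref{poly}) the map $X\mapsto X(1+X)^{-1}$ gives an equivariant
homeomorphism $Z(\Pi)\to Z(D\setminus\{1\})$, with inverse
$X\mapsto X(1-X)^{-1}$. The first claim now follows from
Proposition~\ref{transform}, and the second from Poincar\'e duality on
$\calM(\vv,\w)$.
\end{proof}

\section{Representations with a nilpotent endomorphism}

For a partition $\nu$, let $l(\nu)$ be the number of parts and $m_k(\nu)$ the
number of parts equal to $k$. Put $n(\nu,\nu')=\sum_{a,b}\min(\nu_a,\nu'_b)$.
The letter $\lambda$ will denote a tuple $(\lambda^i)_{i\in\calV}$ of
partitions, and $|\lambda|\in\N^\calV$ the vector of their sizes. Let
$X_\lambda\in\g_{|\lambda|}$ be nilpotent of Jordan type $\lambda$, let
$C_\lambda\subset\G_{|\lambda|}$ be its centralizer, and let
$L_{\lambda,\w}\subset\V_{|\lambda|,\w}$ be the kernel of $\varrho(X_\lambda)$.

View $V_i$ as a $\C[z]$-module through $X_\lambda$. The space of module maps
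$\C[z]/z^a\to\C[z]/z^b$ has dimension $\min(a,b)$, so
$$\dim L_{\lambda,\w}=\sum_{(i,j)\in\calE}n(\lambda^i,\lambda^j)
+\sum_{i\in\calV}\w_i\,l(\lambda^i),\qquad
\dim C_\lambda=\sum_{i\in\calV}n(\lambda^i,\lambda^i).$$
The group $C_\lambda$ is an extension of $\prod_{i,k}\GL(m_k(\lambda^i))$ by a
unipotent group. Hence $H^*(BC_\lambda)$ is a polynomial ring, with generators
of degrees $2,4,\dots,2m_k(\lambda^i)$ for each pair $i,k$. By (b) and (c),
$H_c^*[L_{\lambda,\w}/C_\lambda]$ is even, and its series $p$ is the expansion
at $t=0$ of
\begin{equation}\label{h}
h_\lambda(\w)=
\frac{\prod_{(i,j)\in\calE}t^{-2n(\lambda^i,\lambda^j)}\
\prod_{i\in\calV}t^{-2\w_il(\lambda^i)}}
{\prod_{i\in\calV}\Big(t^{-2n(\lambda^i,\lambda^i)}
\prod_k\prod_{j=1}^{m_k(\lambda^i)}(1-t^{2j})\Big)} .
\end{equation}
The Jordan type of $X$ stratifies $Z_{\vv,\w}(\{0\})$, with strata
$\G_\vv\times_{C_\lambda}L_{\lambda,\w}$ for $|\lambda|=\vv$. Therefore
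$H_c^*[Z_{\vv,\w}(\{0\})/\G_\vv]$ is even, with series
$\sum_{|\lambda|=\vv}h_\lambda(\w)$.

\section{Endomorphisms with spectrum in a disc}

We compute the cohomology of $Z(D)$ twice. The first computation shrinks the
disc to the point $0$.

\begin{proposition}\label{shrink}
$H_c^*[Z_{\vv,\w}(D)/\G_\vv]$ is even, with series
$\sum_{|\lambda|=\vv}h_\lambda(\w)$.
\end{proposition}

\begin{proof}
On the complement of the closed subset $Z(\{0\})\subset Z(D)$ consider the map
$(x,X)\mapsto(x,X/\|X\|)$, for any norm. Here $X$ has a non-zero eigenvalue,
and $D$ is a compact convex set containing $0$. So the $s>0$ for which $sX$ has
spectrum in $D$ form an interval $(0,s_0]$, and this interval parametrizes the
fibre through $(x,X)$. By (a) and (d),
$H_c^*[Z(D)/\G_\vv]\cong H_c^*[Z(\{0\})/\G_\vv]$.
\end{proof}

The second computation separates the point $1$ from the rest of the disc. For
$|\lambda|\leq\vv$ let $S_\lambda\subset Z_{\vv,\w}(D)$ be the locus where the
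Jordan blocks of $X$ with eigenvalue $1$ have sizes $\lambda$. These loci are
the common level sets of the ranks of $(X-1)^k$ on the $V_i$. Rank is lower
semicontinuous, so they form a stratification. The stratum
$S_\emptyset=Z(D\setminus\{1\})$ is open.

On $S_\lambda$ we have $V=V'\oplus V''$, where $V'$ and $V''$ are the image and
the kernel of $(X-1)^{\dim V}$. Their dimension vectors $\vv'=\vv-|\lambda|$ and
$|\lambda|$ are constant, so they vary continuously. Thus
$(x,X)\mapsto(V',V'',X|_{V''})$ is a continuous equivariant map from
$S_\lambda$ to the homogeneous space $\G_\vv/(\G_{\vv'}\times C_\lambda)$. By
(\ref{Z}), the $A_e$ preserve $V'$ and $V''$, and $J$ vanishes on
$V''\subset\im X$. This identifies the fibre, and we get
$$S_\lambda\cong\G_\vv\times_{\G_{\vv'}\times C_\lambda}
\big(Z_{\vv',\w}(D\setminus\{1\})\times L_{\lambda,\zero}\big).$$
By (b),
\begin{equation}\label{stratum}
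H_c^*[S_\lambda/\G_\vv]\cong
\calH_{\vv-|\lambda|}\otimes H_c^*[L_{\lambda,\zero}/C_\lambda],
\end{equation}
where $H^*(B\G_\vv)$ acts by restriction to
$H^*(B\G_{\vv'})\otimes H^*(BC_\lambda)$. It remains to see that the
contributions of the strata can be added.

\begin{proposition}\label{even}
$\calH_\vv$ is even for every $\vv$.
\end{proposition}

\begin{proof}
Let $\m=H^{>0}(B\G_\vv)$, and call a graded $H^*(B\G_\vv)$-module $N$
\emph{divisible} if $\m N=N$. Quotients and extensions of divisible modules are
divisible. A finite dimensional divisible module is zero, as one sees in its
lowest degree.

We claim that (\ref{stratum}) is divisible when $\lambda\neq\emptyset$. Let
$r=\dim V''>0$. The Chern class $c_r(V)\in\m$ acts as
$$1\otimes c_r(V'')+\sum_{j\geq1}c_j(V')\otimes c_{r-j}(V'').$$
The class $c_r(V'')$ is non-zero, because on the scalars
$\C^\times\subset C_\lambda$ it restricts to the $r$th power of a generator of
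$H^*(B\C^\times)$. So it acts injectively on the polynomial ring
$H^*(BC_\lambda)$, and by the duality in (c) it acts surjectively on
$H_c^*[L_{\lambda,\zero}/C_\lambda]$. The sum over $j\geq1$ is nilpotent,
because it raises the degree in the finite dimensional factor $\calH_{\vv'}$.
If $\alpha$ is surjective and commutes with a nilpotent $\beta$, then
$\alpha+\beta$ is surjective, since it divides
$\alpha^k-(-\beta)^k=\alpha^k$ for large $k$. Hence $c_r(V)$ acts surjectively,
which proves the claim.

Now use induction on $\dim V$. Let $Y=\bigcup_{\lambda\neq\emptyset}S_\lambda$
be the closed complement of $S_\emptyset$ in $Z(D)$; it is empty when
$\vv=\zero$. By (\ref{stratum}) and the inductive hypothesis, the strata of $Y$
have even cohomology. So $H_c^*[Y/\G_\vv]$ is an iterated extension of even
divisible modules, and is itself even and divisible. In the exact sequence
$$H_c^{2k}[Y/\G_\vv]\to\calH_\vv^{2k+1}\to H_c^{2k+1}[Z(D)/\G_\vv]$$
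the last term vanishes by Proposition~\ref{shrink}. Thus the odd part of
$\calH_\vv$ is a quotient of a divisible module. It is finite dimensional by
Proposition~\ref{halfplane}, so it is zero.
\end{proof}

All the $S_\lambda$ therefore have even cohomology, and the series of $Z(D)$ is
the sum of their series. By Proposition~\ref{shrink}, formula (\ref{stratum})
and Proposition~\ref{halfplane}, this says
$$\sum_{|\lambda|=\vv}h_\lambda(\w)=
\sum_{\vv'+|\lambda|=\vv}t^{-d(\vv',\w)}P_t(\calM(\vv',\w))\,h_\lambda(\zero).$$
Multiply by $T^\vv=\prod_{i}T_i^{\vv_i}$ and sum over $\vv$. The series
$\sum_\lambda h_\lambda(\zero)T^{|\lambda|}$ has constant term $1$, so we may
divide by it. We have proved Hausel's formula.

\begin{theorem}\label{main}
For every finite quiver, with loops and multiple arrows allowed, every
$\w\in\N^\calV$ and every field of coefficients,
$$\sum_{\vv\in\N^\calV}P_t(\calM(\vv,\w))\,t^{-d(\vv,\w)}\,T^\vv=
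\frac{\sum_\lambda h_\lambda(\w)\,T^{|\lambda|}}
{\sum_\lambda h_\lambda(\zero)\,T^{|\lambda|}},$$
where $\lambda$ runs over all $\calV$-tuples of partitions and $h_\lambda$ is
given by {\rm(\ref{h})}.
\end{theorem}

\begin{remark}
As an example, take one vertex with one loop and $\w=k$. By Euler's identity the
numerator is $\prod_{i\geq1}\prod_{j\geq0}(1-t^{2j-2k}T^i)^{-1}$. Since
$d(n,k)=2nk$, we obtain
$$\sum_{n\geq0}P_t(\calM(n,k))\,T^n=
\prod_{i\geq1}\prod_{j=0}^{k-1}\frac1{1-t^{2(k(i-1)+j)}T^i},$$
the formula of Nakajima and Yoshioka for ADHM spaces \cite[Theorem 4]{hausel}.
For any quiver the Betti numbers in Theorem~\ref{main} do not depend on $\F$.
So the integral cohomology of $\calM(\vv,\w)$ is torsion-free and even; compare
\cite[Theorem 7.3.5]{nakajima-affine} and \cite{mcgerty-nevins}.

For coefficients of characteristic zero, Theorem~\ref{main} was announced in
\cite{hausel} and proved in detail in \cite{hausel-kac}. That proof counts
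points over finite fields by Fourier transform. To reach Betti numbers it then
uses a model of the quotient over a localization of the integers, Katz's
theorem on polynomial-count varieties \cite[Appendix]{hausel-villegas}, and the
purity of the mixed Hodge structure. Purity is obtained from a family of GIT
quotients with a contracting $\C^\times$-action
\cite[Appendix B]{hausel-etal}. Mozgovoy \cite{mozgovoy} derives the count from
the results of Crawley-Boevey and Van den Bergh \cite{crawley-boevey-etal} and
of Hua \cite{hua}, and he also uses purity. Wyss \cite{wyss} lifts the count to
a localized Grothendieck ring of varieties, from which Betti numbers again
follow by purity. Davison \cite{davison-preprojective} recovers both the formula
and purity from cohomological Donaldson--Thomas theory. The proof above computes
Betti numbers from the start, and its only inputs beyond linear algebra are the
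standard facts (a)--(d) and the theorem on quotients by free actions. We have
not reproved the point count or purity, which Theorem~\ref{main} does not
assert.

Several of the ingredients are known. The use of the kernels of $\varrho(X)$,
and their splitting along generalized eigenspaces, come from \cite{hausel}.
Proposition~\ref{transform} is a form of dimensional reduction
\cite{kontsevich-soibelman}, \cite[Appendix A]{davison-coha}, written with the
half-space kernel of the Fourier--Sato transform
\cite[\S3.7]{kashiwara-schapira}. The linear algebra of Section 2 is that of
\cite{hua}, and its cohomological form for $\w=\zero$ is due to Davison
\cite[\S3]{davison-purity}. Confining eigenvalues to subsets of $\C$ is a device
familiar from \cite{kontsevich-soibelman,davison-preprojective}. The use of a
Chern class which is not a zero divisor, in Proposition~\ref{even}, is in the
spirit of Atiyah and Bott \cite{atiyah-bott}. What appears to be new is the
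half-plane model of Proposition~\ref{halfplane} and its completion to a disc,
which gives both the formula and the vanishing of odd cohomology.
\end{remark}

\end{document}
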